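# Exponential asymptotics of woodpile chain nanoptera using imaginary-time continuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitary waves in woodpile chains are followed by oscillations that are expected to be exponentially small in $\eta$, the square root of the mass ratio. Their leading-order amplitude has been predicted from the poles of rational approximations to the wave. These predictions have no error bounds, and for granular chains they assume that the wave has an analytic continuation. We prove that the granular wave is analytic in a strip for every interaction exponent $\alpha>1$, including the Hertzian value. It follows that the envelope of the amplitude lies between two exponentials in $-1/\eta$. We also prove that no finite sum of pole contributions gives the correct behaviour as $\eta\to0$. We then replace rational approximation by integration of the lattice equations in imaginary time. For granular chains, data with error $\delta$ give an amplitude whose error is $\delta$ times an exponentially small factor. For Toda chains the relative error is $O(\delta/\eta+\delta\log(1/\delta))$, and the term $\delta/\eta$ is optimal.

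## 1 Introduction

### 1.1 Exponential asymptotics

Exponentially small terms in a singularly perturbed problem are typically generated by complex singularities of its leading-order solution [1]. If this solution is known only numerically, it must first be continued off the real axis.

Deng and Lustri [2] did this for woodpile chains using tanh-fitting, Padé approximants and the AAA algorithm. They found numerically that AAA reproduces the Toda amplitude, and that it improves on their earlier predictions for granular chains [3]. Their study leaves three questions open.

1. Does the granular wave have the continuation that is being approximated?
2. Can the predictions remain correct as the mass ratio tends to zero?
3. How accurately can the amplitude be found from data of a given precision?

We first treat the Toda chain, where we obtain a relative error bound with optimal dependence on $\eta$ (Theorem 1). For granular chains, we show that the answer to the first question is yes (Theorem 2) and that the answer to the second is no (Theorem 3). We then give a method with an exponentially small error bound that is uniform in the mass ratio (Theorem 4).

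All of these results concern the leading-order amplitude, which is the quantity predicted in [2]. We do not prove that it approximates the tail of the fully coupled chain.

### 1.2 Woodpile chains

A woodpile chain [4] is modelled by heavy particles with displacements $u_n$, each carrying a light resonator with displacement $v_n$:

$$
\ddot u_n=\Phi(u_{n-1}-u_n)-\Phi(u_n-u_{n+1})-k(u_n-v_n),\qquad \eta^2\ddot v_n=k(u_n-v_n).
$$

We take $\Phi(s)=e^s-1$ for Toda interactions, and $\Phi(s)=[s]_+^\alpha$ with $\alpha>1$ for uncompressed granular chains. Hertzian contacts have $\alpha=3/2$.

Travelling waves in these chains are usually nanoptera, which consist of a solitary core and small oscillations. The oscillations vanish at special mass ratios [5, 6, 7]. For a cubic potential, Faver [8] constructed nanoptera whose oscillations are smaller than every power of $\eta$.

The leading-order granular wave is known to be smooth and to decay doubly exponentially [9, 10]. We know of no earlier proof that it is analytic. The difficulty is that its strain tends to the branch point of $s^\alpha$.

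### 1.3 Numerical analytic continuation

Continuation from real samples alone is ill-conditioned [11], although the AAA algorithm [12] often performs well. Lustri, Crew and Chapman [13] examined the method of [2] for a linear equation with known branch points. They showed that it fails for sufficiently small values of the parameter, and studied the threshold numerically. Theorem 3 gives a corresponding conclusion for a wave whose singularities are unknown.

An alternative is to integrate the governing equation into the complex plane, as Chapman, Trinh and Witelski [14] did for a thin-film problem. We combine that idea with the classical shift of contour in a Fourier integral. Our additions are the error analysis for an infinite lattice and a rule for selecting the branch of $s^\alpha$ in the tails.

## 2 Exponential asymptotic method

Let $u_0(\xi)$, with $\xi=n-ct$, be the solitary wave at $\eta=0$. Define the strain $r(\xi)=u_0(\xi-\frac12)-u_0(\xi+\frac12)$ and the scaled force $f=\Phi(r)/c^2$. Then

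$$
u_0''(\xi)=f(\xi-\tfrac12)-f(\xi+\tfrac12),\qquad r''(\xi)=f(\xi+1)-2f(\xi)+f(\xi-1). \tag{1}
$$

We need a definition of the amplitude that makes no assumption about singularities. Put $\omega=\sqrt k/(c\eta)$. A resonator that is driven by $u_0$, and is at rest ahead of the wave, satisfies $v''=\omega^2(u_0-v)$. Hence

$$
v(\xi)=u_0(\xi)+\int_\xi^\infty\cos(\omega(\xi-s))\,u_0'(s)\,ds .
$$

The oscillation behind the wave has amplitude $|A(\omega)|$, where

$$
A(\omega)=\int_{\mathbb R}u_0'(\xi)e^{i\omega\xi}\,d\xi . \tag{2}
$$

Suppose that $u_0$ is replaced by a rational function that is bounded on $\mathbb R$ and has simple poles $\xi_j$ with residues $\mu_j$. Then (2) becomes

$$
2\pi\omega\sum_{\operatorname{Im}\xi_j>0}\mu_je^{i\omega\xi_j}.
$$

This is the sum of Stokes contributions used in [2].

Write $S_y=\{|\operatorname{Im}\xi|<y\}$. If $f$ is analytic and decays exponentially in a strip wider than $S_y$, then (1) and Cauchy's theorem give

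$$
A(\omega)=-\frac{2\sin(\omega/2)}{\omega}\,e^{-y\omega}\int_{\mathbb R}f(x+iy)e^{i\omega x}\,dx. \tag{3}
$$

The sine factor produces the known cancellations at $\omega=2\pi,4\pi,\dots$.

Below, $C$ denotes a constant that may change from line to line. We write $F\asymp G$ if $F/G$ is bounded above and below by positive constants.

## 3 Continuation methods

By *$\delta$-data* we mean a number $\tilde c$ and real, piecewise continuous functions $\tilde r,\tilde q$ such that

$$
|\tilde c-c|\le\delta,\qquad |\tilde r-r|+|\tilde q-r'|\le\delta\quad\text{on }\mathbb R .
$$

The functions may vanish outside a bounded interval.

### 3.1 Continuation from samples

Suppose that a method uses only $\delta$-data and a bound for $u_0'$ in $S_y$. Add $\varepsilon\cos(\omega\xi)e^{-\xi^2}$ to $u_0'$, where

$$
\varepsilon=\min\big(\delta/3,\ e^{-y\omega-y^2}\big).
$$

This changes $r$ by at most $\varepsilon$, changes $r'$ by at most $2\varepsilon$, and increases the bound in $S_y$ by at most one. It changes $A(\omega)$ by at least $\varepsilon\sqrt\pi/2$. The two profiles share $\delta$-data, so the worst-case error of the method is at least a constant multiple of

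$$
\min(\delta,e^{-y\omega}). \tag{4}
$$

Such a method cannot guarantee to resolve an amplitude below $\delta$, which restricts its guaranteed range to $1/\eta=O(\log(1/\delta))$. It may do better on particular profiles, as AAA does in [2].

### 3.2 Imaginary-time continuation

For each $x\in[-\frac12,\frac12]$, we solve the finite system

$$
-\frac{d^2Z_n}{ds^2}=G_{n+1}-2G_n+G_{n-1},\qquad Z_n(0)=\tilde r(x+n),\qquad Z_n'(0)=i\tilde q(x+n), \tag{5}
$$

for $|n|\le N$ and $0\le s\le y$. Here $G_n$ is the force computed from $Z$, as specified below, and $G_n=0$ for $|n|>N$. We then set

$$
A_y(\omega)=-\frac{2\sin(\omega/2)}{\omega}\,e^{-y\omega}\sum_n\int_{-1/2}^{1/2}G_n(x,y)e^{i\omega(x+n)}\,dx. \tag{6}
$$

The exact values are denoted by $r_n=r(x+n+is)$ and $f_n=f(x+n+is)$, and the error by

$$
E(s)=\max_{|n|\le N}|Z_n-r_n|.
$$

## 4 Woodpile chains with Toda interactions

### 4.1 Exact leading-order solution

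The Toda wave with parameter $\kappa>0$ has

$$
c=\frac{\sinh\kappa}{\kappa},\qquad f=\kappa^2\operatorname{sech}^2\kappa\xi,\qquad r=\log(1+c^2f).
$$

The functions $r$ and $f$ are analytic in $S_b$, where $b=\pi/(2\kappa)$, and

$$
A(\omega)=-\frac{2\pi\sin(\omega/2)}{\sinh b\omega}. \tag{7}
$$

For large $\omega$ this recovers the amplitude $4\pi|\sin(\omega/2)|e^{-b\omega}$ of [2].

### 4.2 Continued leading-order solution

Take $G_n=(e^{Z_n}-1)/\tilde c^2$ and $N=\lceil\kappa^{-1}\log(1/\delta)\rceil$.

**Theorem 1.** *There is a constant $C$, depending only on $\kappa$, with the following property. If $C\le\omega\le1/(C\delta)$ and $1/(2\omega)\le b-y\le2/\omega$, then (5) has a solution up to $s=y$, and*

$$
|A_y(\omega)-A(\omega)|\le C\delta\big(\omega+\log(1/\delta)\big)\,|A(\omega)|.
$$

*If $A(\omega)\ne0$, no method based on $\delta$-data has relative error below $\delta\omega/C$ for all Toda waves with parameter within $\delta$ of $\kappa$.*

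*Proof.* Put $\tau=b-s$. Then

$$
|f(x+is)|=\frac{\kappa^2}{\sinh^2\kappa x+\sin^2\kappa\tau}.
$$

Consequently $|f_0|\le\tau^{-2}+C$, the other $f_n$ are bounded, and $\sum_{|n|>N}|f_n|\le C\delta$. While $E\le1$, the retained sites satisfy

$$
|G_n-f_n|\le(|f_n|+c^{-2})(E+E^2)+C\delta(1+|f_n|). \tag{8}
$$

Subtracting (1) from (5) and integrating twice gives

$$
E(s)\le\delta(1+s)+\int_0^s(s-s')\Big[\frac{2(E+E^2)+C_1\delta}{\tau^2}+C_1E\Big](s')\,ds'. \tag{9}
$$

Let $H=B\delta e^{Bs}/\tau$ and $\bar E=H+H^2$. We have

$$
H''=\Big(\frac2{\tau^2}+\frac{2B}\tau+B^2\Big)H,\qquad (H^2)''\ge\frac{6H^2}{\tau^2}.
$$

If $H\le1/4$, then $\bar E+\bar E^2\le H+3H^2$. For a large fixed $B$, it follows that $\bar E''$ is at least the bracket in (9) evaluated at $\bar E$. Also, $\bar E(0)$ and $\bar E'(0)$ exceed $\delta$.

The restriction on $\delta\omega$ ensures that $H\le1/4$ up to $s=y$. By comparison, the solution exists there and $E\le\bar E\le C\delta\omega$.

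Since $\int|f(x+iy)|\,dx\le C\omega$, inequality (8) yields

$$
\sum_n\int_{-1/2}^{1/2}|G_n-f_n|\,dx\le C\delta\omega(\omega+N).
$$

By (7), the integral in (3) has modulus at least $2\pi e^{-2}\omega$. This proves the upper bound.

The quantities $r$, $r'$ and $c$ are locally Lipschitz in $\kappa$, uniformly in $\xi$. For a small fixed $\varepsilon$, the waves with parameters $\kappa$ and $\kappa+\varepsilon\delta$ therefore share $\delta$-data. By (7), the logarithms of their amplitudes differ by at least a constant multiple of $\delta\omega$. This proves the lower bound. ∎

The method is thus accurate whenever $\delta\ll\eta\ll1$. It resolves amplitudes that are exponentially small in $1/\delta$, whereas the guarantee (4) stops at amplitudes of size $\delta$.

The value of $b$ need not be known. By (8), a suitable $y$ is the first height at which $|G_0|=\omega^2$ on the line $x=0$.

## 5 Woodpile chains with power-law interactions

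### 5.1 Exact leading-order solution

We measure displacements in units of $c^{2/(\alpha-1)}$, so that $f=r^\alpha$. The equation for the strain then takes the form [9]

$$
r=\Lambda*r^\alpha,\qquad\Lambda(x)=[1-|x|]_+ . \tag{10}
$$

For every $\alpha>1$, this equation has a smooth, positive, even solution that is non-increasing on $[0,\infty)$ and tends to zero [10, Theorem 1]. We let $r$ be any such solution, and define

$$
b=-\limsup_{\omega\to\infty}\frac{\log|A(\omega)|}{\omega}.
$$

Let $b_*$ be the supremum of those $y$ for which $r$ extends to a bounded analytic function without zeros in $S_y$.

**Theorem 2.** *For every $\alpha>1$, the following statements hold.*

1. *We have $0<b_*\le b\le\pi/(2\log\alpha)$. The functions $r$ and $f$ are analytic in $S_b$, and decay doubly exponentially in every narrower strip.*
2. *If $r$ has a zero of order $m$ in $S_b$, then $\alpha m$ is an integer. Thus $b_*=b$ for irrational $\alpha$. For $\alpha=3/2$, we have $b_*=b$ unless $r$ has a zero of even order in $S_b$.*
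3. *There is a constant $B>1$ such that, for all large $W$,*

$$
e^{-BW}\le\max_{W\le\omega\le BW}|A(\omega)|\le e^{-W/B}.
$$

The proof is given in Appendices A.1–A.3. For Hertzian chains, the theorem gives $0<b<3.88$.

### 5.2 Rationally approximated leading-order solution

For large $\omega$, a nonzero finite sum of pole contributions has the form

$$
\omega^\gamma e^{-\beta\omega}\Big(\sum_{j=1}^m\mu_je^{i\omega a_j}+o(1)\Big). \tag{11}
$$

Here $\beta,\gamma>0$, $m\ge1$, the $a_j$ are distinct real numbers, and $\mu_j\ne0$. The predictions of all three approximations in [2] have this form with $\gamma=1$. Non-integer $\gamma$ corresponds to branch points at which the displacement is unbounded.

**Theorem 3.** *For every $\alpha>1$, the amplitude $A$ has no expansion of the form (11).*

*Proof.* Suppose that it does, so that $\beta\le b$. Define $\mu(x)=\mu_j$ if $x=a_j$, and $\mu(x)=0$ otherwise. Let $\xi=x+i(\beta-\tau)$ with $x$ fixed and $\tau\downarrow0$. Fourier inversion of (2) gives

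$$
\tau^{\gamma+1}u_0'(\xi)\to\frac{\Gamma(\gamma+1)}{2\pi}\mu(x),\qquad
\tau^{\gamma+2}u_0''(\xi)\to-\frac{i\Gamma(\gamma+2)}{2\pi}\mu(x).
$$

Integrating the first limit vertically gives $\tau^\gamma u_0(\xi)\to i\Gamma(\gamma)\mu(x)/(2\pi)$. By continuation, (1) and $|f|=|r|^\alpha$ hold throughout $S_\beta$.

Now take $x=\max_j a_j$. Then

$$
|f(\xi+\tfrac12)|\asymp\tau^{-\alpha\gamma},\qquad f(\xi+\tfrac32)=o(\tau^{-\alpha\gamma}),\qquad f(\xi-\tfrac12)=O(\tau^{-\alpha\gamma}).
$$

Since $u_0''(\xi+1)=o(\tau^{-\gamma-2})$, equation (1) at $\xi+1$ requires $\alpha\gamma<\gamma+2$. Since $|u_0''(\xi)|\asymp\tau^{-\gamma-2}$, equation (1) at $\xi$ requires $\alpha\gamma\ge\gamma+2$. This is a contradiction. ∎

A fixed rational approximation therefore cannot give the small-$\eta$ asymptotics, however small its tolerance.

### 5.3 Continued leading-order solution

Take $N=\lceil\log(1/\delta)\rceil$. If $\alpha$ is an integer, set $G_n=Z_n^\alpha$.

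Otherwise a branch must be chosen. Following the argument of $Z_n$ continuously is not sufficient, because a site may start below the noise level and become significant only as $s$ increases. We therefore recover its branch from its two inner neighbours.

Fix an integer $N_0$, and define $\Theta_n$ as follows.

- For $|n|\le N_0$, it is the continuous argument of $Z_n$ with $\Theta_n(0)=0$.
- For $n>N_0$, it is the value of $\arg Z_n$ nearest to $(\alpha+1)\Theta_{n-1}-\alpha\Theta_{n-2}$.
- For $n<-N_0$, it is the value of $\arg Z_n$ nearest to $(\alpha+1)\Theta_{n+1}-\alpha\Theta_{n+2}$.

Let $\chi$ be continuous, equal to $0$ on $[0,1]$, linear on $[1,2]$, and equal to $1$ on $[2,\infty)$. Set

$$
G_n=\chi\big(\delta^{-1/\alpha}|Z_n|\big)\,|Z_n|^\alpha e^{i\alpha\Theta_n}.
$$

The proof below shows that the rule is unambiguous wherever $\chi\ne0$.

**Theorem 4.** *Let $\alpha>1$ and $0<y<b_*$. If $\alpha$ is an integer, any $0<y<b$ is allowed. For every sufficiently large $N_0$ there are $C,\delta_0>0$ such that, for $\delta<\delta_0$, system (5) has a solution up to $s=y$, and*

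$$
|A_y(\omega)-A(\omega)|\le C\,\delta\,e^{-y\omega}\,\frac{|\sin(\omega/2)|}{\omega}\qquad\text{for all }\omega>0 .
$$

The proof is given in Appendix A.4.

The error is now the product of the two small quantities whose minimum appears in (4). Suppose that $\alpha$ is an integer or that $b_*=b$, and let $M$ be arbitrarily large. Choosing $y>b-1/(2M)$ gives an error of at most $C\delta^{1/2}e^{-b\omega}$ for all $\omega\le M\log(1/\delta)$. By comparison, the lower bound (4) is smaller than $e^{-b\omega}$ only for $\omega<b^{-1}\log(1/\delta)$.

## 6 Conclusion

We have shown that the solitary wave in an uncompressed granular chain has the analytic continuation assumed in [2, 3], and that the leading-order oscillations it excites are exponentially small. Their limiting behaviour cannot be described by finitely many poles. Continuation using the lattice equations gives errors on an exponentially small scale, and for Toda chains it gives the optimal range $\eta\gg\delta$.

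The constants in our estimates are not explicit, and we have not tested the method numerically. We have not determined the value of $b$ for granular chains or the nature of the singularities at that height. For Hertzian chains, we have not excluded the exceptional zeros of Theorem 2, which would restrict Theorem 4 to a strip narrower than $S_b$.

## Appendix A. Detailed analysis of the granular wave

Write $\psi=-\log r$ and $p=\psi'$.

### A.1 Real-axis estimates

**Lemma.** *The function $p$ is non-decreasing, and $\psi(x+1)\ge\alpha\psi(x)$ for $x\ge0$. As $x\to\infty$,*

$$
\psi(x)\asymp p(x)\asymp\alpha^x,\qquad p(x+1)\sim\alpha p(x),\qquad r''(x)\sim p(x)^2r(x)\sim f(x-1). \tag{12}
$$

*Growth of $\psi$.* As in [9, 10], equation (10) gives $r(x+1)\le r(x)^\alpha$ for $x\ge0$. This proves the stated inequality and the lower bound on $\psi$.

For $x\ge1$ and $0<h\le1$, equation (10) also gives $r(x)\ge\frac12h^2f(x-1+h)$. Put $x_1=1$ and $x_{n+1}=x_n+1-2^{-n}$. Then

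$$
\psi(x_{n+1})\le\alpha\psi(x_n)+(2n+1)\log2,
$$

so $\psi(x_n)\le C\alpha^n$. Since $x_n\ge n-1$, we have $\psi\asymp\alpha^x$.

*Monotonicity of $p$.* Differentiating (10) gives

$$
r'(x)=\int_0^1[f(x+s)-f(x-s)]\,ds .
$$

For $x>0$ the integrand is non-positive. If $r'(x)=0$, then $f$ is constant near $x$. The zeros of $r'$ therefore form an open and closed subset of $(0,\infty)$, which must be empty. Thus $p>0$ on $(0,\infty)$, and $p'(0)>0$ by (1).

For $\lambda>0$, let $h_\lambda=r'+\lambda r=r(\lambda-p)$. It satisfies

$$
h_\lambda=\alpha\Lambda*(r^{\alpha-1}h_{\lambda/\alpha}). \tag{13}
$$

We claim that $h_\lambda$ is non-negative to the left of some point and non-positive to its right.

Choose $X\ge2$ such that $\alpha r^{\alpha-1}\le1/2$ on $[X-1,\infty)$. For small $\lambda$, the claim holds on $(-\infty,X]$, with $h_\lambda\le0$ on $[X-1,X]$. Let $M$ be the supremum of $[h_\lambda]_+$ on $[X-1,\infty)$. Since $h_{\lambda/\alpha}\le h_\lambda$, equation (13) gives $M\le M/2$. Hence $M=0$, and the claim holds for small $\lambda$.

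Convolution with a log-concave kernel preserves this sign pattern [15]. To verify this here, let $g$ change sign in this way at $s_0$, and suppose that $(\Lambda*g)(x_1)<0<(\Lambda*g)(x_2)$ with $x_1<x_2$. Then both $|x_i-s_0|<1$. Log-concavity of $\Lambda$ gives

$$
\big[\Lambda(x_1-s)\Lambda(x_2-s_0)-\Lambda(x_2-s)\Lambda(x_1-s_0)\big]g(s)\ge0,
$$

and integration in $s$ gives a contradiction.

Each $h_\lambda$ takes both signs, because $p(0)=0$ and $p$ is unbounded. Iterating (13) therefore proves the claim for every $\lambda>0$, so $p$ is non-decreasing. The inequalities

$$
(1-1/\alpha)\psi(x)\le\psi(x)-\psi(x-1)\le p(x)\le\psi(x+1)-\psi(x),\qquad x\ge1,
$$

now give $p\asymp\alpha^x$.

*The remaining asymptotics.* For a positive log-concave function $g$ with $g'<0$ on a right half-line, put $q=-g/g'$ and

$$
m_g=-q'=1-gg''/g'^2\ge0 .
$$

If $G(x)=\int_x^\infty g$, integration by parts gives $G=qg-\int_x^\infty m_g\,g$. Thus, if $m_g\le\mu$ on $[x,\infty)$, then

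$$
G\le qg\le(1+\mu)G,\qquad 0\le m_G=1-\frac{G}{qg}\le\mu. \tag{14}
$$

Let $F_1=\int_x^\infty f$ and $F_2=\int_x^\infty F_1$. By (1),

$$
r(x)=F_2(x-1)-2F_2(x)+F_2(x+1).
$$

The ratio $f(x+1)/f(x)$ tends to zero, and so do the corresponding ratios for $F_1$ and $F_2$. Hence $r^{(j)}(x+1)\sim F_2^{(j)}(x)$ for $j=0,1,2$. In particular $r''>0$, and so $m_r\le1$, for large $x$.

Since $m_f=m_r/\alpha$, two applications of (14) give

$$
\limsup m_r=\limsup m_{F_2}\le\alpha^{-1}\limsup m_r .
$$

Therefore $m_r\to0$, which means that $r''\sim p^2r$. Finally, (14) gives

$$
p(x+1)\sim F_1(x)/F_2(x)\sim f(x)/F_1(x)\sim\alpha p(x).\qquad∎
$$

### A.2 Continuation into a strip

We prove that $b_*>0$. The strain at distance $x$ varies on the shrinking scale $1/p(x)$, so the usual existence theorem for analytic differential equations gives no common domain. We instead add one site at a time, and lose only a summable amount of the domain.

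Fix $a\in[0,\frac12]$. All estimates will be uniform in $a$. Order the sites by their distance from the centre, putting

$$
d_0=a,\quad d_1=1-a,\quad d_{j+2}=d_j+1,\qquad \sigma_j=(-1)^j,\qquad R_j(t)=r(d_j+\sigma_jt).
$$

With the conventions $R_{-2}=R_1$ and $R_{-1}=R_0$, equation (1) becomes

$$
R_j''=R_{j-2}^\alpha-2R_j^\alpha+R_{j+2}^\alpha .
$$

The sequences $\psi_j=\psi(d_j)$ and $p_j=p(d_j)$ are non-decreasing, and are of order $\alpha^{j/2}$ for large $j$.

Let $T_J$ be the system for $0\le j\le J$, with all terms of index greater than $J$ deleted. We give it the Cauchy data of the $R_j$ at $t=0$. Denote its solution by $Y^J$, and put $L_j=-\sigma_j(Y^J_j)'/Y^J_j$.

We first choose $K$ large, and then choose $J_0$ large depending on $K$. Set

$$
\bar p=p_{J_0-1},\qquad\rho=K/\bar p,\qquad h_j=(\rho/p_j)^{1/2},\qquad\rho_J=\rho-3\sum_{J_0<j\le J}h_j .
$$

Note that $\rho\to0$ as $J_0\to\infty$. The geometric growth of $p_j$ gives

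$$
\sum_{j>J_0}(\rho p_j)^{-1/2}\le CK^{-1/2}, \tag{15}
$$

so $\rho_J\ge\rho/2$. Let $D(\rho)=\{|\operatorname{Re}t|+|\operatorname{Im}t|<\rho\}$.

**Claim.** *For $J\ge J_0$, the components of $Y^J$ are analytic and have no zeros in $D(\rho_J)$. In this domain,*

$$
|L_i-p_i|\le\varepsilon_J\max(p_i,\bar p)\quad(i\le J),\qquad\varepsilon_J\le\tfrac1{20}. \tag{16}
$$

*The case $J=J_0$.* Put $V_j(s)=Y_j^{J_0}(s/\bar p)/R_j(0)$ and let $J_0\to\infty$. By (12), the coefficient of $V_{j-2}^\alpha$ in the equation for $V_j$ is $(p_j/\bar p)^2+o(1)$, and the other coefficients are $o(1)$. Moreover, $p_j/\bar p$ is bounded, and $\alpha p_{j-2}/\bar p=p_j/\bar p+o(1)$ for $j\ge2$. These statements are uniform in $j\le J_0$, because all the quantities tend to zero when $j$ is bounded.

The functions $\exp(-\sigma_jp_js/\bar p)$ therefore solve the scaled system on $|s|\le K$ with residual $o(1)$, and they have the correct Cauchy data. Their moduli are bounded above and below in terms of $K$. Near them the system is analytic, with a Lipschitz constant in the maximum norm that is independent of $J_0$.

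Gronwall's inequality along rays shows that $V_j$ and $V_j'$ differ from these functions and their derivatives by $o(1)$. This proves (16) with $\varepsilon_{J_0}=1/100$.

*Bounds implied by (16).* Integration gives

$$
\big|\log|Y_i^J|+\psi_i\big|\le2\rho\max(p_i,\bar p). \tag{17}
$$

Let $\nu=(\alpha-1)/(\alpha+2)$, so that $\alpha(1-\nu)=1+2\nu$. The right side of (17) equals $2K$ for $i<J_0$, and is at most $\nu\psi_i$ for $i\ge J_0$. By (12), we also have $|\log R_i(t)+\psi_i|\le\nu\psi_i$ for $i\ge J_0$ and real $|t|<\rho$.

Put $j=J+1$ and $\mathcal E=e^{-(1+2\nu)\psi_j}$. Then

$$
e^{\nu\psi_j}\mathcal E\le|Y_i^J|\le C(K)\quad(i\le J),\qquad R_i(t)^\alpha\le\mathcal E\quad(i\ge j,\ t\text{ real}). \tag{18}
$$

*Constructing the next site.* Replacing $t$ by $-t$ if necessary, assume that $\sigma_j=1$. Write $(Y_{j-2}^J)^\alpha=e^{-\varphi}$ and $\lambda=\alpha p_{j-2}$. By (16), $|\varphi'-\lambda|\le\varepsilon_J\lambda$. Let $g$ solve $g''=e^{-\varphi}$ with the Cauchy data of $R_j$.

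On the real segment, $R$ solves $T_J$ with residual at most $\mathcal E$. The Lipschitz constant depends only on $K$ and $\rho$ is small, so $|Y_i^J-R_i|\le\mathcal E$ there. Hence $g-R_j$ and its first two derivatives are at most $C(K)\mathcal E$ in modulus. This is negligible compared with $R_j\ge e^{\nu\psi_j}\mathcal E$.

For $t\ge0$ we have $\lambda\sim p_j\le p(d_j+t)$. It follows from (12) that

$$
\lambda^2|g(t)|+\lambda|g'(t)|\le3e^{-\varphi(t)},\qquad0\le t<\rho_J. \tag{19}
$$

Let $h=h_j$, $t_*=\rho_J-h$ and $t\in D(\rho_J-2h)$. The segment from $t$ to $t_*$ has length $\ell\ge h$, and makes an angle of at most $\pi/4$ with the positive real direction. Taylor's formula gives

$$
g(t)=g(t_*)+g'(t_*)(t-t_*)+\int_t^{t_*}(s-t)e^{-\varphi(s)}\,ds .
$$

Multiply this by $\lambda^2e^{\varphi(t)}$. By (19), the first two terms contribute at most $3(1+\lambda\ell)e^{-\lambda\ell/2}$. In the integral,

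$$
|\varphi(s)-\varphi(t)-\lambda(s-t)|\le\lambda|s-t|/20 .
$$

The integral term therefore differs from $1$ by at most

$$
\int_0^\infty ve^{-v/\sqrt2}\big(e^{v/20}-1\big)\,dv+\int_{\lambda\ell}^\infty ve^{-v/\sqrt2}\,dv .
$$

The first integral equals $(2^{-1/2}-\frac1{20})^{-2}-2<\frac13$, and $\lambda\ell\ge\frac12K^{1/2}$. For large $K$ we conclude that

$$
|\lambda^2ge^\varphi-1|\le\tfrac12\quad\text{in }D(\rho_J-2h).
$$

Thus $g$ has no zeros there. Cauchy's estimate for $\log(\lambda^2ge^\varphi)$ gives $|g'/g+\varphi'|\le2/h$ in $D(\rho_{J+1})$. At $t=0$ this gives $|\lambda-p_j|\le2/h$. Hence

$$
|g'/g+p_j|\le\big(\varepsilon_J+5(\rho p_j)^{-1/2}\big)p_j .
$$

In particular, $g$ satisfies (17) with $i=j$. So $|g|^\alpha\le\mathcal E$ and $|g|\ge e^{\nu\psi_j}\mathcal E$.

*Correcting the solution.* The vector $(Y^J,g)$ solves $T_{J+1}$ with residual at most $2\mathcal E$. We seek an analytic correction $\zeta$ on $D(\rho_{J+1})$ with zero Cauchy data and $|\zeta_i|\le\mathcal E$.

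By (18) and the bound on $g$, such a correction changes each component by a relative amount of at most $e^{-\nu\psi_j}$. The powers therefore remain analytic, with a Lipschitz constant depending only on $K$. Since $\rho$ is small, the twice-integrated equation for $\zeta$ is a contraction on this set. Its solution satisfies $|\zeta_i|,|\zeta_i'|\le\mathcal E$.

The correction changes $L_i$ by at most $6e^{-\nu\psi_j}\max(p_i,\bar p)$. Thus (16) holds at stage $J+1$, with

$$
\varepsilon_{J+1}=\varepsilon_J+5(\rho p_j)^{-1/2}+6e^{-\nu\psi_j}.
$$

By (15), these increments sum to less than $1/25$ if $K$ and then $J_0$ are large. This proves the claim.

The corrections are summable, so each $Y_i^J$ converges uniformly on $D(\rho/2)$ as $J\to\infty$. The limit equals $R_i$ on the real segment and satisfies (17).

As $a$ varies, the points $\pm d_i$ cover $\mathbb R$. The local extensions agree where they overlap, since each overlap is convex and contains a real interval. They define a bounded extension of $r$ without zeros in $S_{\rho/2}$. Hence $b_*>0$.

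### A.3 Size of the oscillations

We now complete the proof of Theorem 2. Put

$$
w(\xi)=-u_0'(\xi)=\int_{-1/2}^{1/2}f(\xi+s)\,ds .
$$

By (12), there are $c_1,c_2>0$ such that, for large $x$,

$$
e^{-c_2\alpha^x}\le w(x)\le e^{-c_1\alpha^x}. \tag{20}
$$

If a bounded analytic function in a strip decays doubly exponentially on $\mathbb R$, then it does so in every narrower strip. This follows from the two-constants theorem on rectangles of fixed size based on the real axis.

Applying this to $f=e^{\alpha\log r}$ and using (3) shows that $b\ge b_*$. Conversely, Fourier inversion makes $w$ bounded and analytic in $S_y$ for every $y<b$. The formulas

$$
f(\xi)=-\sum_{n\ge0}w'(\xi+n+\tfrac12),\qquad r=\Lambda*f
$$

then give the stated analyticity and decay of $f$ and $r$.

The identity $f'/f=\alpha r'/r$ continues to $S_b$. Its residue at a zero of $r$ of order $m$ is $\alpha m$, which must be an integer. This proves statement 2.

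Suppose that $\pi/(2\log\alpha)<y<b$. The function $G(z)=w((2y/\pi)\log z)$ is bounded in the right half-plane. By (20), it decays faster than any exponential on the positive axis.

For each $M>0$, the Phragmén–Lindelöf principle in the two quadrants shows that $G(z)e^{Mz}$ is bounded. The same principle in the half-plane then bounds it by $\sup|G|$. Letting $M\to\infty$ gives $G=0$, which is impossible. This completes statement 1.

For statement 3, let

$$
e^{-M}=\frac1\pi\int_W^\infty|A(\omega)|\,d\omega,\qquad w_W(\xi)=-\frac1{2\pi}\int_{-W}^WA(\omega)e^{-i\omega\xi}\,d\omega .
$$

Since $0<b<\infty$, the number $M$ is finite and tends to infinity with $W$. We have $|w-w_W|\le e^{-M}$ on $\mathbb R$, and $|w_W|\le Ce^{\ell W}$ on $S_\ell$. Define $X$ by $c_1\alpha^X=M$, so that $|w_W|\le2e^{-M}$ on $[X,\infty)$.

In the domain $S_\ell\setminus[X,\infty)$, let $\theta$ be the harmonic measure of the slit as seen from $X-\ell$. By scaling, $\theta\in(0,1)$ is an absolute constant. Fix $\ell$ so that $(c_2/c_1)\alpha^{-\ell}\le\theta/2$. Then (20) and the two-constants theorem give

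$$
e^{-\theta M/2}\le w(X-\ell)\le e^{-M}+Ce^{\ell W-\theta M}.
$$

Hence $M\le CW$. Since $b>0$, the range $\omega>BW$ contributes at most half of $e^{-M}$ when $B$ is large. Increasing $B$ if necessary gives the lower bound in statement 3. The upper bound follows directly from $b>0$. ∎

### A.4 Stability of the continuation

We prove Theorem 4, beginning with the justification of the branch rule.

Extend $\psi$ analytically to $S_{b_*}$ and put $P_n(t)=\alpha^{-n}\psi(t+n)$. On each narrower strip, $\operatorname{Re}P_n\ge-C\alpha^{-n}$. For real $t$, the Lemma shows that $P_n(t)$ is bounded and is eventually positive and non-decreasing.

The theorems of Montel and Vitali therefore give $P_n\to P$ locally uniformly in $S_{b_*}$. The minimum principle gives $\operatorname{Re}P>0$. Also, $P(t+1)=\alpha P(t)$, so $P$ is not constant.

It follows that $r(t+n+1)/r(t+n)\to0$, and (1) gives $r''(t+n+1)\sim f(t+n)$. Since $r''/r=\psi'^2-\psi''$, we obtain

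$$
\exp\big[\psi(t+n+1)-\alpha\psi(t+n)-(2n+2)\log\alpha\big]\to P'(t)^2
$$

locally uniformly. By Hurwitz's theorem, the limit has no zeros. The exponents are real on $\mathbb R$, so they also converge locally uniformly.

Let $\theta_n=-\operatorname{Im}\psi(x+n+is)$, which is the continued argument of $r_n$. We take imaginary parts of the exponents and subtract successive terms. For large $N_0$, this shows that

$$
|\theta_n-(\alpha+1)\theta_{n-1}+\alpha\theta_{n-2}|\le1,\qquad|r_n|\le\tfrac12|r_{n-1}|\qquad(n>N_0), \tag{21}
$$

uniformly for $|x|\le\frac12$ and $0\le s\le y$. Evenness of $r$ gives the mirror statements for $n<-N_0$.

Suppose that $\alpha$ is not an integer. Fix $\beta\in(1/\alpha,1)$, and consider the region $E\le\delta^\beta$. If $|Z_n|\ge\delta^{1/\alpha}$, then $|r_n|\ge\frac12\delta^{1/\alpha}$ for small $\delta$. By (21), the same bound holds at every site between the core $|i|\le N_0$ and $n$. On the core, $|r_i|$ is bounded below independently of $\delta$.

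At all these sites, $Z_i/r_i=1+o(1)$ uniformly as $\delta\to0$. Induction outwards from the core, using (21), gives

$$
\Theta_i=\theta_i+\operatorname{Arg}(Z_i/r_i).
$$

Wherever the cutoff is nonzero, we therefore have

$$
G_n=\chi\big(\delta^{-1/\alpha}|Z_n|\big)\,f_n\,(Z_n/r_n)^\alpha
$$

with the principal power. In particular, (5) is locally Lipschitz in this region.

The cutoff differs from one only at sites where $|r_n|\le3\delta^{1/\alpha}$. By (21), these sites contribute at most $C\delta$ to $\sum|f_n|$. The same is true of the sites $|n|>N$, by doubly exponential decay. Hence

$$
\sum_n|G_n-f_n|\le CE\sum_n|r_n|^{\alpha-1}+C\delta\le C(E+\delta). \tag{22}
$$

If $\alpha$ is an integer and $y<b$, the retained sites satisfy

$$
|G_n-f_n|\le C\big(|r_n|^{\alpha-1}+E^{\alpha-1}\big)E .
$$

For $E\le\delta^\beta$ and small $\delta$, we have $NE^{\alpha-1}\le1$. So (22) holds in this case also.

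In both cases, subtracting (1) from (5) gives

$$
E(s)\le\delta(1+s)+C\int_0^s(s-s')\big(E(s')+\delta\big)\,ds'.
$$

Gronwall's inequality yields $E\le C\delta$. The solution therefore remains in the region $E<\delta^\beta$ up to $s=y$. Subtracting (3) from (6) and using (22) proves Theorem 4. ∎
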